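\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}

\title[Orientation signs for skein-valued curve counting]{A uniform calculation of the orientation signs in skein-valued curve counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker determined the orientation signs at the three types of wall that occur in skein-valued curve counting. We give a short proof of his theorem, in which one calculation covers all three. Up to homotopy, the bundle underlying any deformation problem is a twist of the tangent bundle plus two copies of one line bundle. The standard orientation of such a problem has a closed formula, whose only sign is $(-1)^{\binom b2}$, where $b$ is the number of boundary components. The wall signs follow from this formula and a $2\times2$ determinant.
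\end{abstract}

\maketitle

\section{Introduction}

Skein-valued curve counting, introduced by Ekholm and Shende~\cite{ES}, records a holomorphic curve in a symplectic $6$-manifold by the class of its boundary in the skein module of an oriented Lagrangian $L$. Its invariance rests on a cancellation. A family of curves can end at a curve with a boundary node, and the normalisation of that curve then lies on a wall in another family. The wall is \emph{hyperbolic} if two boundary points of the normalisation meet, and \emph{elliptic} if an interior point meets $L$. Each wall is therefore oriented twice: as the boundary of the family of smoothings, and as the boundary of a chamber in the normalised family.

Parker~\cite{P} compared these orientations. In the standard convention, the answer at a hyperbolic wall depends on whether the two points lie on one boundary component (a \emph{connected} wall) or on two (a \emph{disconnected} wall). He showed that an anti-holomorphic convention removes this dependence, and used the result to fix the signs in the worldsheet skein module of~\cite{ELN}.

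Parker's proof has two stages. He first establishes gluing and excision results at interior nodes, which reduce each type of wall to a local model~\cite[Sections 4.5--4.6]{P}. He then evaluates the models. The elliptic one is computed directly. The hyperbolic ones are computed from explicit families of curves in $(\mathbb C^*)^3$ and $\mathbb{CP}^3$~\cite[Sections 5 and 7]{P}, and again from ramified covers with an auxiliary complex structure on the normal bundle~\cite[Section 8]{P}. He notes that they too could be evaluated directly, once the first stage is in place.

The proof given here needs neither stage. We deform the bundle, on the given surface, to a sum $\Lambda\oplus M\oplus M$, where $\Lambda$ is the logarithmic tangent bundle twisted by finitely many interior points. The deformation complex then consists of a complex line at each of these points, together with two copies of one operator. Both parts have canonical orientations, and Proposition~\ref{prop:formula} identifies their product with $(-1)^{\binom b2}$ times the standard orientation. At each of the three walls, passing to the nodal curve adds one twisting point, and this point contributes the same sign every time. The remaining sign comes from reordering odd factors.

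Two of the ingredients have been used before. The separation into tangential and normal problems appears for covers of an immersed curve in~\cite[Section 8]{P}, building on Katz and Liu~\cite{KL}. In the hyperbolic case, our extra twisting point is the branch point that Parker follows there. The canonical orientation of a doubled operator is a basic tool of Georgieva and Zinger~\cite{GZ}, and Georgieva and Ionel~\cite{GI} use it at nodes. What we add is the splitting of an arbitrary problem, the resulting formula, and the common treatment of the three walls. For earlier sign calculations at boundary nodes, in various conventions, see \cite[Chapter 8]{FOOO}, \cite[Section 1.3]{W}, \cite{CZ} and~\cite{HH}.

Sections~\ref{sec:linear} and~\ref{sec:orient} recall the definitions from~\cite{P} that are needed to state the theorem. The proof occupies Sections~\ref{sec:split} and~\ref{sec:wall}, and uses none of the comparison results of that paper. Appendix~\ref{app:det} records the determinant-line conventions.

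\subsection*{The comparison theorem}

A \emph{wall problem} (Definition~\ref{def:wall}) is the linearisation at a curve on a wall. The determinant line of its wall complex has a smoothing boundary orientation $\mathsf o^{\rm sm}_\partial$ and chamber orientations $\mathsf o^-_\partial$ and $\mathsf o^+_\partial=-\mathsf o^-_\partial$ (Definition~\ref{def:wallor}). A superscript ``ah'' marks their anti-holomorphic versions. Let $b$ and $b'$ be the numbers of boundary components of the normalised curve and of the smoothed curve. Then
\[
b'-b=\begin{cases}+1&\text{at an elliptic or connected hyperbolic wall,}\\ -1&\text{at a disconnected hyperbolic wall.}\end{cases}
\]

\begin{thm}[{Parker \cite[Theorem 1.2]{P}}]\label{thm:main}
Consider a wall problem with compatible orientation data on a bordered Riemann surface without boundary marked points. Then
\[
\mathsf o^{\rm sm}_\partial=(b'-b)\,\mathsf o^-_\partial
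\qquad\text{and}\qquad
\mathsf o^{\rm sm,ah}_\partial=\mathsf o^{-,\rm ah}_\partial .
\]
In particular, $\mathsf o^{\rm sm}_\partial$ equals $\mathsf o^+_\partial$ at a disconnected hyperbolic wall, and equals $\mathsf o^-_\partial$ at a connected hyperbolic or elliptic wall.
\end{thm}

The surface may be nodal or disconnected. Nothing is assumed about transversality, stability or the Maslov index.

\section{The Fredholm problems}\label{sec:linear}

\subsection{Surfaces and coupled bundle pairs}

Let $\Sigma$ be a compact bordered Riemann surface with finitely many interior marked points, and let $\sigma$ be the conjugation of its double $2\Sigma$. We allow interior nodes, and two kinds of real node of $2\Sigma$. At a \emph{hyperbolic} node, two branches of $\partial\Sigma$ cross. At an \emph{elliptic} node, $\sigma$ exchanges the branches; such a node is a boundary circle that has shrunk to a point, and we count it as part of $\partial\Sigma$. Write $b(\Sigma)$ for the number of boundary circles after all nodes are smoothed.

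All bundles, operators, sections and forms on $\Sigma$ are restrictions of smooth $\sigma$-invariant ones on $2\Sigma$. Sections have matching values at nodes, while $(0,1)$-forms live on the normalisation.

The logarithmic tangent bundle $T^{\log}\Sigma$ is generated by $z\partial_z$ at a marked point $z=0$, and by $z\partial_z-w\partial_w$ at a node $zw=0$. The residue of $h(z)z\partial_z$ at $z=0$ is $h(0)$. We write $\partial_\vartheta$ for a positive tangent vector to the boundary. At an elliptic node $q$, with coordinate $z$ on $\Sigma$, this means
\[
\partial_\vartheta=i\nu_q,\qquad\text{where }\nu_q:=-z\partial_z\text{ is the outward normal.}
\]
Let $\Conf_\Sigma$ be the $\dbar$ operator on sections of $T^{\log}\Sigma$ tangent to the boundary.

\begin{defn}
A \emph{coupled bundle pair} $(E,F,D,\phi)$ consists of a rank $3$ complex vector bundle $(E,J)$ over $\Sigma$, an oriented totally real rank $3$ subbundle $F\subset E|_{\partial\Sigma}$, a real Cauchy--Riemann operator $D$ on $(E,F)$, and a complex-linear map $\phi\colon T^{\log}\Sigma\to E$ that takes boundary tangents to $F$ and satisfies $D\phi=\phi\Conf_\Sigma$. Its \emph{deformation complex} $D_{\Sigma,\phi}=\Cone(\Conf_\Sigma\to D)$ is
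\[
\Omega^0(T^{\log}\Sigma,T^{\log}\partial\Sigma)\longrightarrow
\Omega^0(E,F)\oplus\Omega^{0,1}(T^{\log}\Sigma)\longrightarrow\Omega^{0,1}(E)
\]
in degrees $-1,0,1$, with $dv=(\phi v,\dbar v)$ and $d(\xi,\kappa)=D\xi-\phi\kappa$.
\end{defn}

\subsection{Wall problems and their exact triples}

\begin{defn}\label{def:wall}
A \emph{wall problem} is a coupled bundle pair with one of the following additional structures, placed at smooth unmarked points called the \emph{wall points}.
\begin{itemize}
\item \emph{Hyperbolic:} distinct points $p_1,p_2\in\partial\Sigma$, and a complex-linear isomorphism $I\colon E_{p_1}\to E_{p_2}$ taking $F_{p_1}$ to $F_{p_2}$ with its orientation.
\item \emph{Elliptic:} an interior point $q$, and an oriented totally real $3$-plane $F_q\subset E_q$.
\end{itemize}
A hyperbolic problem is \emph{connected} if $p_1$ and $p_2$ lie on one boundary circle after the nodes of $\Sigma$ are smoothed. \emph{Compatible orientation data} are an oriented frame $(e_1,e_2,e_3)$ of $F$, which in the hyperbolic case satisfies $Ie_k(p_1)=e_k(p_2)$, and in the elliptic case is supplemented by an oriented frame $(e_k(q))$ of $F_q$.
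\end{defn}

We use the following notation in the two cases.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
 & Hyperbolic & Elliptic\\
\midrule
space $A$ & $T_{p_1}\partial\Sigma\oplus T_{p_2}\partial\Sigma$ & $T_q\Sigma$\\
basis $(a_1,a_2)$ of $A$ & positive tangents at $p_1$, $p_2$ & $(a_1,ia_1)$\\
space $B$ & $F_{p_1}$ & $JF_q$\\
basis $\hat e_k$ of $B$ & $e_k(p_1)$ & $Je_k(q)$\\
$\ev\xi\in B$ & $\xi(p_1)-I^{-1}\xi(p_2)$ & $JF_q$-component of $\xi(q)$\\
$\rho(v)\in\R$ & $\res_{p_1}v+\res_{p_2}v$ & $2\operatorname{Re}\res_qv$\\
\bottomrule
\end{tabular}
\end{center}

The composite $\ev\circ\phi$ induces the \emph{incidence map} $K\colon A\to B$. Put $D_{\rm norm}:=D_{\Sigma,\phi}$. Evaluating vector fields at the wall points, and sections by $\ev$, gives an exact triple
\begin{equation}\label{eq:inc}
0\longrightarrow D_{\rm wall}\longrightarrow D_{\rm norm}\longrightarrow\bigl(A\xrightarrow{K}B\bigr)\longrightarrow0,
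\end{equation}
with $A$ in degree $-1$. This defines the wall complex $D_{\rm wall}$.

Let $\Sigma_{\rm node}$ be obtained by joining $p_1$ to $p_2$, or by declaring $q$ an elliptic node. The coupled bundle pair and its frame descend to $\Sigma_{\rm node}$, with sections those $\xi$ for which $\ev\xi=0$. Call the resulting deformation complex $D_{\rm node}$. Marking the wall points, instead of requiring vector fields to vanish there, gives a quasi-isomorphic subcomplex $D'_{\rm wall}\subset D_{\rm wall}$; we identify their determinant lines. A logarithmic vector field on this marked surface descends to $\Sigma_{\rm node}$ exactly when $\rho$ vanishes on it. This gives a second exact triple
\begin{equation}\label{eq:sm}
0\longrightarrow D_{\rm node}\longrightarrow D'_{\rm wall}\xrightarrow{\ \rho\ }\R_{\rm res}\longrightarrow0,
\end{equation}
where $\R_{\rm res}$ is a copy of $\R$ in degree $-1$. We write $b=b(\Sigma)$ and $b'=b(\Sigma_{\rm node})$.

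\section{Orientations}\label{sec:orient}

\subsection{Determinant lines}

We regard an orientation as a generator of a determinant line up to positive multiples. The following standard rules are explained in Appendix~\ref{app:det}.

\begin{enumerate}[(D1)]
\item An exact triple $0\to V'\to V\to V''\to0$ gives an isomorphism $\det V'\otimes\det V''\to\det V$, written as a product. Products are associative and natural under quasi-isomorphisms. For a direct sum of triples they can be computed summand by summand, where exchanging adjacent factors of indices $k$ and $l$ costs $(-1)^{kl}$.
\item A basis $(v_1,\dots,v_n)$ gives the orientation $v_1\cdots v_n$ in degree $0$, and $v_n^{-1}\cdots v_1^{-1}$ in degree $-1$. These symbols anticommute. If the differential, or the connecting homomorphism of a triple, sends $v$ in degree $-1$ to $\gamma\ne0$, then $v^{-1}\gamma=1$.
\item A complex-linear Fredholm complex has even index and a complex orientation, which is invariant under complex-linear quasi-isomorphisms and multiplicative in direct sums.
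\item Determinant lines and products are continuous in families, including families that smooth nodes. If the cohomology lies in degree $0$, then a smooth family of cocycles giving a basis for each parameter value defines a continuous orientation.
\end{enumerate}

\subsection{The holomorphic and anti-holomorphic conventions}

\begin{defn}\label{def:hol}
Take a coupled bundle pair and an oriented frame $(e_1,e_2,e_3)$ of $F$. Scale $\phi$ to zero and smooth any hyperbolic nodes. On a collar of each boundary circle, choose an annular holomorphic coordinate with rotation field $\partial_\vartheta$, extend the frame to a complex frame of $E$, and deform $D$ to the standard $\dbar$ in that frame. Stretch the collars, keeping the data standard, until $\partial\Sigma$ consists of elliptic nodes $q_1,\dots,q_b$.

Let $\Sigma_c$ be the closed surface with these nodes replaced by marked points. Dropping the boundary conditions gives an exact triple
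\begin{equation}\label{eq:ell}
0\longrightarrow D_{\Sigma,\phi}\longrightarrow D_{\Sigma_c,\phi}\longrightarrow
\bigoplus_{j=1}^b\bigl(\R\nu_{q_j}\xrightarrow{\ \phi\ }JF_{q_j}\bigr)\longrightarrow0,
\end{equation}
with the quotient in degrees $-1$ and $0$. The middle term has a complex orientation, obtained by deforming $D$ linearly to its complex-linear part. Orient the first term by the unique $\mathsf o$ for which
\begin{equation}\label{eq:hol}
\mathsf o\cdot\prod_{j=1}^b\nu_{q_j}^{-1}\,Je_1(q_j)\,Je_2(q_j)\,Je_3(q_j)
\end{equation}
is that complex orientation. The \emph{holomorphic orientation} of the original complex is the transport of $\mathsf o$ back along these deformations.
\end{defn}

This is the usual construction \cite[Chapter 8]{FOOO}, \cite{S}, normalised as in \cite[Section 4.3]{P}. The choices form a connected space and can be made in families. The result therefore depends only on the homotopy class of the frame, and is continuous under homotopies of the data and under smoothing hyperbolic nodes. If $D$ is already complex-linear and standard on the collars, and $\phi(\partial_\vartheta)$ is constant there, then $\phi$ need not be scaled to zero: the remaining steps apply to all the couplings $s\phi$, $0\le s\le1$, at once.

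The \emph{anti-holomorphic orientation} \cite[Section 4.4]{P} is defined with two changes. The factor $\det\Conf_{\Sigma_c}$ receives its conjugate complex orientation, and each $\nu_{q_j}$ in~\eqref{eq:hol} is replaced by $-\nu_{q_j}$. Since $\ind\Conf_{\Sigma_c}=\ind\Conf_\Sigma+b(\Sigma)$, these changes multiply the holomorphic orientation by
\begin{equation}\label{eq:ah}
\epsilon_{\rm ah}(\Sigma)=(-1)^{(\ind\Conf_\Sigma-b(\Sigma))/2}.
\end{equation}

\subsection{Orientations of the wall}

\begin{defn}\label{def:wallor}
Let $\mathsf o_{\rm norm}$ and $\mathsf o_{\rm node}$ be the holomorphic orientations of $D_{\rm norm}$ and $D_{\rm node}$ given by compatible orientation data. Put
\[
\mathsf o_{\rm inc}:=a_2^{-1}a_1^{-1}\hat e_1\hat e_2\hat e_3,\qquad r_{\rm out}:=-1\in\R_{\rm res}.
\]
Using the triples \eqref{eq:inc} and~\eqref{eq:sm}, define orientations of $\det D_{\rm wall}$ by
\[
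\mathsf o^-_\partial\,\mathsf o_{\rm inc}=\mathsf o_{\rm norm},\qquad
\mathsf o^+_\partial=-\mathsf o^-_\partial,\qquad
\mathsf o^{\rm sm}_\partial=\mathsf o_{\rm node}\,r_{\rm out}^{-1}.
\]
The same equations, with the anti-holomorphic orientations of $D_{\rm norm}$ and $D_{\rm node}$, define $\mathsf o^{\pm,\rm ah}_\partial$ and $\mathsf o^{\rm sm,ah}_\partial$.
\end{defn}

These are the orientations of \cite[Section 4.6]{P}. The first equation of Theorem~\ref{thm:main} now reads
\begin{equation}\label{eq:goal}
\mathsf o_{\rm node}\,r_{\rm out}^{-1}\,\mathsf o_{\rm inc}=(b'-b)\,\mathsf o_{\rm norm}.
\end{equation}
Both sides are continuous, so we are free to replace the wall problem by a homotopic one.

\section{Split bundle pairs}\label{sec:split}

\begin{defn}
Suppose that $\Sigma$ has no hyperbolic nodes. Let $Z$ be a finite set and $Y$ a divisor, not necessarily effective, both supported at smooth unmarked interior points. The associated \emph{split pair} is
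\[
E=\Lambda\oplus M\oplus M,\qquad \Lambda=T^{\log}\Sigma(Z),\qquad M=\mathcal O_\Sigma(Y),
\]
with its holomorphic $\dbar$ operator. The boundary frame is $e_1=\partial_\vartheta$ in $\Lambda$, and $e_2=1$, $e_3=1$ in the two copies of $M$. The coupling $\phi$ is the natural map $T^{\log}\Sigma\to\Lambda$, which has a simple zero at each point of $Z$.

A wall problem with compatible orientation data is \emph{split} if it has this bundle pair and frame, with $Z$ and $Y$ avoiding the wall points. In the elliptic case we also require the frame of $F_q$ to be $(a_1,1,1)$ for some nonzero $a_1\in T_q\Sigma$.
\end{defn}

\begin{lemma}\label{lem:split}
Every wall problem with compatible orientation data is homotopic to a split one.
\end{lemma}

\begin{proof}
Scale $\phi$ to zero and smooth the hyperbolic nodes of $\Sigma$. This leaves the wall points, $b$ and $b'$ unchanged.

As $\Sigma$ is a $2$-dimensional complex, bundles framed along $\partial\Sigma$ are classified by the relative first Chern class in $H^2(\Sigma,\partial\Sigma;\mathbb Z)$. This class consists of one integer for each irreducible component. For a split pair, a point of $Z$ adds $1$ to that integer, and a point of $Y$ with multiplicity $m\in\mathbb Z$ adds $2m$. So $E$ is isomorphic to a split pair as a framed bundle.

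Choose the isomorphism to be smooth and to match $\sigma$-invariant extensions of the frames near $\partial\Sigma$. In the hyperbolic case it respects $I$, which is determined by the frame. In the elliptic case we adjust it near $q$ to match the frames of $F_q$, using the connectedness of $GL(3,\mathbb C)$. Now interpolate linearly between $D$ and the split operator, and then scale the split coupling up from zero.
\end{proof}

The deformation complex of a split pair is a direct sum
\[
D_{\Sigma,\phi}=C\oplus P\oplus P,\qquad C:=\Cone(\Conf_\Sigma\to\dbar_\Lambda),\qquad P:=\dbar_M .
\]
The two operators in $C$ are the $\sigma$-invariant parts of the Dolbeault resolutions of $T^{\log}2\Sigma$ and of its twist by $Z+\sigma Z$. Their cone computes the cohomology of the quotient skyscraper sheaf. Hence $C$ has cohomology only in degree $0$, and
\begin{equation}\label{eq:H0}
H^0(C)\cong\bigoplus_{x\in Z}\Lambda_x,\qquad(\xi,\kappa)\longmapsto\bigl(\xi(x)\bigr)_{x\in Z}.
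\end{equation}
Explicitly, if $s$ is a holomorphic section of $\Lambda$ near $x$, and $\beta$ is a cutoff function equal to $1$ near $x$, then the cocycle $(\beta s,\ \dbar\beta\otimes\phi^{-1}s)$ represents $s(x)$.

Let $\mathsf c$ be the orientation of $\det C$ given by the complex orientation of~\eqref{eq:H0}. The cocycles above are supported near $Z$, so $\mathsf c$ is continuous under deformations of $\Sigma$ away from $Z$. For an orientation $\mathsf p$ of the first copy of $P$, write $\tilde{\mathsf p}$ for the same orientation of the second copy. The product $\mathsf p\tilde{\mathsf p}$ has even index and does not depend on the choice of $\mathsf p$.

\begin{prop}\label{prop:formula}
For a split pair on a surface with $b$ boundary components, $\ind P\equiv b\pmod2$, and the holomorphic orientation is
\[
\mathsf o=(-1)^{\binom b2}\,\mathsf c\,\mathsf p\,\tilde{\mathsf p}.
\]
\end{prop}

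\begin{proof}
The frame $(\partial_\vartheta,1,1)$ extends holomorphically over the collars, and $\phi(\partial_\vartheta)=e_1$ there. So we can stretch the collars through split pairs without scaling $\phi$. Both sides of the formula are continuous as we do so, and we may assume that $\partial\Sigma$ consists of elliptic nodes $q_1,\dots,q_b$.

The triple~\eqref{eq:ell} is then a direct sum of three triples. Let $C_c$ and $P_c$ be the versions of $C$ and $P$ on $\Sigma_c$, and put $y_j=Je_2(q_j)$ and $\tilde y_j=Je_3(q_j)$. In the first summand, $C\to C_c$ is a quasi-isomorphism respecting~\eqref{eq:H0}, so $\mathsf c$ is the complex orientation of $C_c$. Since $\phi(\nu_{q_j})=-J\phi(\partial_\vartheta)=-Je_1(q_j)$, rule (D2) gives $\nu_{q_j}^{-1}Je_1(q_j)=-1$. So the product over $j$ in~\eqref{eq:hol} equals
\[
(-1)^b\prod_j y_j\tilde y_j.
\]

The second summand is $0\to P\to P_c\to\bigoplus_j\R y_j\to0$, and the third is a copy of it. As $P_c$ has even index, $\ind P\equiv b$. Choose $\mathsf p$ so that $\mathsf p\,y_1\cdots y_b$ is the complex orientation of $P_c$. The complex orientation of $D_{\Sigma_c,\phi}$ is then
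\[
\mathsf c\,(\mathsf p\,y_1\cdots y_b)(\tilde{\mathsf p}\,\tilde y_1\cdots\tilde y_b)
=(-1)^{b}\,(-1)^{\binom b2}\,\mathsf c\,\mathsf p\,\tilde{\mathsf p}\prod_jy_j\tilde y_j .
\]
The first sign comes from moving $\tilde{\mathsf p}$ past $y_1\cdots y_b$, and the second from interleaving the $y_j$ with the $\tilde y_j$. Comparing with~\eqref{eq:hol} gives the formula.
\end{proof}

\section{The comparison at a wall}\label{sec:wall}

Fix a split wall problem, so that $D_{\rm norm}=C\oplus P\oplus P$. Its nodal problem is not split, because the coupling vanishes at the new boundary node. We move this zero into the interior and apply Proposition~\ref{prop:formula} a second time. Throughout this section, the upper sign in $\pm$ refers to the hyperbolic case and the lower sign to the elliptic case.

\subsection{Moving the zero off the node}

In the hyperbolic case, take $a_k=e_1(p_k)$. Choose coordinates $z$ at $p_1$ and $w$ at $p_2$ in which $\Sigma$ is given by $\operatorname{Im}z\ge0$ and $\operatorname{Im}w\le0$, scaled so that $\partial_z=a_1$ and $-\partial_w=a_2$ at the wall points. In the elliptic case, choose a coordinate $z$ at $q$ with $\partial_z=a_1$ there.

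For small $t\ge0$, the following table defines a surface $\Sigma_t$ with $\Sigma_0=\Sigma_{\rm node}$. It also gives a generator $\eta$ of $T^{\log}\Sigma_t$ and a holomorphic function $f_t$ on a coordinate neighbourhood $U$ of the node. We take $U$ to avoid $Z$, $Y$, the marked points and the other nodes.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
 & Hyperbolic & Elliptic\\
\midrule
$\Sigma_t$ & the smoothing $zw=t^2$ & $\Sigma_{\rm node}$\\
$\eta$ & $z\partial_z-w\partial_w$ & $z\partial_z$\\
$f_t$ & $z+w$ & $z+it$\\
\bottomrule
\end{tabular}
\end{center}
For $t>0$, the function $f_t$ has a single zero $x_t$ in $U$. It is simple, interior, and lies at $z=\pm it$.

Let $\Lambda_t$ be the line bundle obtained from $T^{\log}\Sigma_t(Z)$ by taking
\[
\ell:=\eta/f_t
\]
as its generator over $U$, and use $\ell$ as its boundary frame near the node. The natural coupling is $\phi_t(\eta)=f_t\ell$. Adding two copies of $\mathcal O_{\Sigma_t}(Y)$ gives a family of coupled bundle pairs for $t\ge0$, with deformation complexes $C_t\oplus P_t\oplus P_t$.

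At $t=0$, we have $\ell=\partial_z$ on the $z$-branch and, in the hyperbolic case, $\ell=-\partial_w$ on the $w$-branch. So $\ell=e_1$ at the wall points, and the family starts at the nodal problem:
\[
D_{\rm node}=C_0\oplus P_0\oplus P_0.
\]
For $t>0$, we have $\Lambda_t=T^{\log}\Sigma_t(Z+x_t)$. Moreover, $\ell$ is a positive tangent to the boundary. In the hyperbolic case it equals $z^2(z^2+t^2)^{-1}\partial_z$ with $z$ real, and in the elliptic case it equals $\partial_\vartheta/t$ at $q$. So for $t>0$ we have a split pair, with its standard frame up to positive rescaling, on a surface with $b'$ boundary components.

Let $\mathsf c_0$ be the orientation of $\det C_0$ transported from the orientations $\mathsf c_t$ that \eqref{eq:H0} gives for $t>0$. Let $\mathsf p_0$ be either orientation of $\det P_0$. Proposition~\ref{prop:formula} and continuity give
\begin{equation}\label{eq:node}
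\mathsf o_{\rm node}=(-1)^{\binom{b'}2}\,\mathsf c_0\,\mathsf p_0\,\tilde{\mathsf p}_0,
\qquad \ind P_0\equiv b'\pmod2.
\end{equation}

\subsection{The tangential sign}

The triples \eqref{eq:sm} and~\eqref{eq:inc} respect the splitting. Their $\Lambda$-summands are
\begin{equation}\label{eq:tang}
C_0\longrightarrow C'_{\rm wall}\longrightarrow\R_{\rm res},
\qquad
C_{\rm wall}\longrightarrow C\longrightarrow\bigl(A\xrightarrow{K}\R\hat e_1\bigr).
\end{equation}

\begin{lemma}\label{lem:tang}
At all three types of wall, $\mathsf c_0\,r_{\rm out}^{-1}\,a_2^{-1}a_1^{-1}\hat e_1=-\mathsf c$ in $\det C$.
\end{lemma}

\begin{proof}
Let $u\in A$ be the value of $\ell$ at the wall points when $t=0$. In the hyperbolic case, $u=a_1+a_2$ and $Ka_1=\hat e_1$. In the elliptic case, $u=a_1$ and $Ka_2=\hat e_1$. In both cases $u$ spans $\ker K$, and (D2) gives
\begin{equation}\label{eq:u}
a_2^{-1}a_1^{-1}\hat e_1=\pm u^{-1}.
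\end{equation}

Choose a real, conjugation-invariant cutoff function $\beta$ supported in $U$, independent of $t$ and equal to $1$ near the node. For $g=1$ and $g=z$, put
\[
\gamma_g:=\bigl(\beta g\ell,\ \dbar\beta\otimes g\eta/f_t\bigr).
\]
For small $t\ge0$, the function $f_t$ does not vanish on the support of $\dbar\beta$, and $g$ is real on the part of the boundary in $U$. So $\gamma_g$ is a smooth family of degree $0$ cocycles in $C_t$. Let $\Gamma$ be a positive basis of $H^0(C)$, represented by cocycles supported near $Z$. These are also cocycles in every $C_t$.

For $t>0$, the values of $\gamma_1$ and $\gamma_z$ at $x_t$ are $\ell$ and $\pm it\ell$. By~\eqref{eq:H0}, $(\Gamma,\gamma_1,\gamma_z)$ is a basis of $H^0(C_t)$, and its sign with respect to $\mathsf c_t$ is $\pm$.

For $t=0$, $\beta g\ell$ is a vector field on $\Sigma$, and $\gamma_g=d(\beta g\ell)$ in $C$. The field $\beta\ell$ has value $u$ at the wall points, so the connecting homomorphism of the second triple in~\eqref{eq:tang} sends $u$ to $\gamma_1$. The field $\beta z\ell$ is $\beta z\partial_z$ on the $z$-branch and zero elsewhere, so $\rho(\beta z\ell)>0$. Hence the connecting homomorphism of the first triple sends $r_{\rm out}$ to a negative multiple of $\gamma_z$. The two long exact sequences show that $C_0$ has cohomology only in degree $0$, again with basis $(\Gamma,\gamma_1,\gamma_z)$. By (D4),
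\begin{equation}\label{eq:c0}
\mathsf c_0=\pm\,\mathsf c\,\gamma_1\gamma_z .
\end{equation}

The signs in \eqref{eq:u} and~\eqref{eq:c0} cancel. By (D2), $\gamma_zr_{\rm out}^{-1}=1$ and $\gamma_1u^{-1}=-1$. Therefore
\[
\mathsf c_0\,r_{\rm out}^{-1}\,a_2^{-1}a_1^{-1}\hat e_1
=\mathsf c\,\gamma_1\,(\gamma_z\,r_{\rm out}^{-1})\,u^{-1}=-\mathsf c.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:split}, it suffices to prove~\eqref{eq:goal} for a split wall problem. The two $M$-summands of~\eqref{eq:inc} are copies of the triple $0\to P_0\to P\to\R\to0$, with quotients spanned by $\hat e_2$ and $\hat e_3$. Put $\mathsf p:=\mathsf p_0\hat e_2$, so that $\tilde{\mathsf p}=\tilde{\mathsf p}_0\hat e_3$. Since $\ind P_0\equiv b'$,
\[
\mathsf p_0\,\tilde{\mathsf p}_0\,\hat e_2\hat e_3=(-1)^{b'}\,\mathsf p\,\tilde{\mathsf p}.
\]
The factor $\mathsf p_0\tilde{\mathsf p}_0$ is even, so it can be moved without a sign. Using \eqref{eq:node}, Lemma~\ref{lem:tang} and Proposition~\ref{prop:formula} in turn,
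\begin{align*}
\mathsf o_{\rm node}\,r_{\rm out}^{-1}\,\mathsf o_{\rm inc}
&=(-1)^{\binom{b'}2}\bigl(\mathsf c_0\,r_{\rm out}^{-1}a_2^{-1}a_1^{-1}\hat e_1\bigr)
\bigl(\mathsf p_0\,\tilde{\mathsf p}_0\,\hat e_2\hat e_3\bigr)\\
&=-(-1)^{\binom{b'}2+b'}\,\mathsf c\,\mathsf p\,\tilde{\mathsf p}\\
&=-(-1)^{\binom{b'+1}2-\binom b2}\,\mathsf o_{\rm norm}.
\end{align*}
The last exponent is $2b+1$ if $b'=b+1$, and is $0$ if $b'=b-1$. The total sign is therefore $b'-b$, which proves~\eqref{eq:goal}.

For the anti-holomorphic convention, note that \eqref{eq:inc} and~\eqref{eq:sm} impose $2+1$ conditions on vector fields. So $\ind\Conf_{\Sigma_{\rm node}}=\ind\Conf_\Sigma-3$. On passing from $\Sigma$ to $\Sigma_{\rm node}$, the exponent in~\eqref{eq:ah} falls by $2$ if $b'=b+1$, and by $1$ if $b'=b-1$. Hence $\epsilon_{\rm ah}(\Sigma_{\rm node})=(b'-b)\,\epsilon_{\rm ah}(\Sigma)$, and
\[
\mathsf o^{\rm sm,ah}_\partial
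=\epsilon_{\rm ah}(\Sigma_{\rm node})\,(b'-b)\,\mathsf o^-_\partial
=\epsilon_{\rm ah}(\Sigma)\,\mathsf o^-_\partial
=\mathsf o^{-,\rm ah}_\partial. \tag*{$\square$}
\]

\begin{remark}
The calculation shows where the difference between the two hyperbolic walls arises. Lemma~\ref{lem:tang} is the only step that examines the geometry near the node, and it cannot tell them apart. The difference comes entirely from the Koszul signs of the two copies of $P$.
\end{remark}

\appendix
\section{Conventions for determinant lines}\label{app:det}

We use the conventions of \cite[Appendix A]{P}, which are a concrete form of the determinant functor of \cite{KM,Zi}. Our $v^{-1}$ is written $v^{[-1]}$ there.

Let $V$ be a finite-dimensional complex in degrees $-1,0,1$, with a homogeneous basis. Assign the symbol $v$ to each basis vector of degree $0$, and the dual symbol $v^{-1}$ to each basis vector of odd degree. All symbols anticommute, and $\det V$ is spanned by their product. In odd degree, the ordered basis $(v_1,\dots,v_n)$ corresponds to $v_n^{-1}\cdots v_1^{-1}$.

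The Euler isomorphism identifies $\det V$ with $\det H^*(V)$. In a basis adapted to the differential, it cancels the pairs
\[
v^{-1}\,dv=1\quad(\deg v=-1),\qquad v\,(dv)^{-1}=1\quad(\deg v=0).
\]
For an exact triple, the product $\det V'\otimes\det V''\to\det V$ multiplies symbols, after lifting a basis of $V''$ to $V$.

A Fredholm complex, or an exact triple of them, is replaced by a quasi-isomorphic finite-dimensional subcomplex or subtriple. Enlarging this model adds only cancelling pairs, and these are even. Rules (D1)--(D3) are then identities between anticommuting symbols. For the connecting homomorphism in (D2), choose a model containing a lift of $v$ and its differential.

In a family, such models can locally be chosen continuously, and this defines the topology on the determinant line. For families that smooth nodes, their existence is the standard linear gluing theorem; see \cite[Theorem 1.2]{Reg} and \cite[Section 3.2]{P}. It is the fact that already gives meaning to transport in Definition~\ref{def:hol}. A family of cocycles as in (D4) spans a continuous model with zero differential, which proves that rule.

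\end{document}
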